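\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Ass}{\operatorname{Ass}}

\begin{document}
\begin{center}
{\Large A Short Proof of the Splitting Theorem\\ for Local Cohomology}
\footnote[1]{{\bf AMS Classification 2020:} 13D45; 13H10.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\fa$ be an ideal of a commutative Noetherian ring $R$, and let $M$ be a
finitely generated $R$-module whose local cohomology modules $H^i_\fa(M)$,
$i<t$, are killed by $\fa^{n_0}$. N.T. Cuong and P.H. Quy (J. Algebra,
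331(2011), 512--522) proved that
$$H^i_\fa(M/xM)\cong H^i_\fa(M)\oplus H^{i+1}_\fa(M)$$
for $i<t-1$ and every $\fa$-filter regular element $x\in\fa^{2n_0}$, together
with a companion formula in degree $t-1$. We prove both statements at once by
writing down the splitting on \v{C}ech cochains. The argument also gives a
splitting in a single degree for arbitrary modules. An example shows that the
exponent $2n_0$ cannot be lowered.
\end{abstract}

\section{Introduction}

Let $(R,\fm)$ be a Noetherian local ring and $M$ a generalized Cohen-Macaulay
module of dimension $d>0$, that is, a finitely generated module for which
$H^i_\fm(M)$ has finite length whenever $i<d$ (see \cite{CST}). If $x$ is a
sufficiently high power of a given parameter element, then $H^i_\fm(M/xM)$ is
the direct sum of $H^i_\fm(M)$ and $H^{i+1}_\fm(M)$ for $i<d-1$ (see \cite{S}).
N.T. Cuong and P.H. Quy \cite{CQ} asked whether one fixed power of $\fm$ has
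this property for all the parameter elements it contains, and they showed that
it does.

Their theorem holds for any ideal $\fa$ of any commutative Noetherian ring. In
its statement, an element $x\in\fa$ is \emph{$\fa$-filter regular} on $M$ if
every associated prime of $M$ that contains $x$ also contains $\fa$.

\begin{theorem}[{\cite[Theorem 1.1]{CQ}}]\label{main}
Let $R$ be a Noetherian ring, $\fa$ an ideal and $M$ a finitely generated
$R$-module. Suppose that $t,n_0\geq 1$ and that $\fa^{n_0}$ kills $H^i_\fa(M)$
for every $i<t$. If $x\in\fa^{2n_0}$ is $\fa$-filter regular on $M$, then
$$H^i_\fa(M/xM)\cong H^i_\fa(M)\oplus H^{i+1}_\fa(M)\qquad (i<t-1)$$
and
$$0:_{H^{t-1}_\fa(M/xM)}\fa^{n_0}\cong
H^{t-1}_\fa(M)\oplus\big(0:_{H^t_\fa(M)}\fa^{n_0}\big).$$
\end{theorem}

The proof in \cite{CQ} first treats a product of two filter regular elements of
$\fa^{n_0}$. It then shows that the class of the relevant extension in
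$\mathrm{Ext}^1$ is additive in $x$, with a separate argument in degree $t-1$.
These classes are defined only for filter regular elements, so $x$ has to be
written as a sum of products in which every factor and every partial sum is
filter regular. This takes a refined prime avoidance lemma over local rings. The
reduction to local rings in turn takes a finiteness theorem for
$0:_{H^t_\fa(M)}\fa^{n_0}$. The same method is used in the later paper
\cite{CQ2}, and we know of no other proof in the literature. For a recent use of
the theorem, see D.T. Huong and P.H. Quy \cite{HQ}.

The aim of this note is a proof that needs none of these steps. Take \emph{any}
expression $x=\sum b_jc_j$ with $b_j,c_j\in\fa^{n_0}$. If the class of a
\v{C}ech cocycle $z$ is killed by $\fa^{n_0}$, solve $\partial w_j=c_jz$. The
splitting is then
$$[z]\longmapsto\Big[\sum_j b_jw_j \bmod x\Big].\quad(\ast)$$
The factors $c_j$ make the cochains $w_j$ exist, and the factors $b_j$ make
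their choice irrelevant. Since the sum is formed on cochains, no module
$M/b_jc_jM$ appears, and the individual summands need not be filter regular.

The formula has several antecedents. For a single product of filter regular
elements, $(\ast)$ is the cochain form of the map $\epsilon^i$ in the proof of
\cite[Proposition 2.1]{CQ}. Lifting a class to a mapping cone by choosing a
bounding cochain is familiar from the theory of Massey products; A.J. Berrick
and A.A. Davydov \cite{BD} use it to study the splitting of Gysin sequences.
Spending one annihilator for each cohomology module is the idea behind the ghost
lemma and the annihilation of complexes in the derived category (see G.M. Kelly
\cite{K} and D. Apassov \cite{A}). No result of these papers is used below.

In the next section we check that $(\ast)$ defines a homomorphism for any
complex. Theorem \ref{main} is deduced in Section 3, using only the \v{C}ech
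description of local cohomology and the long exact sequence. Section 4, which is
not needed for the proof, contains some consequences and the example on the
exponent.

\section{The splitting homomorphism $\sigma$}

In this section $(C,\partial)$ is a cochain complex of $R$-modules. Square
brackets denote cohomology classes, and a bar denotes reduction modulo $x$.

\begin{lemma}\label{sigma}
Let $\fb,\fc$ be ideals of $R$ with $\fb H^i(C)=0$, and let $x\in\fb\fc$. There
is an $R$-linear map
$$\sigma:\ 0:_{H^{i+1}(C)}\fc\longrightarrow H^i(C/xC)$$
such that each $\sigma[z]$ has the form $[\overline w]$, where $w\in C^i$ and
$\partial w=xz$.
\end{lemma}

\begin{proof}
Fix an expression $x=\sum_j b_jc_j$ with $b_j\in\fb$ and $c_j\in\fc$. Given a
cocycle $z\in C^{i+1}$ with $\fc[z]=0$, choose $w_j\in C^i$ with
$\partial w_j=c_jz$, and put $w=\sum_j b_jw_j$. Then $\partial w=xz$, so
$\overline w$ is a cocycle of $C/xC$.

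Two choices of $w_j$ differ by a cocycle, and $b_j$ times a cocycle of degree
$i$ is a coboundary because $\fb H^i(C)=0$. Hence $[\overline w]$ depends only on
$z$. It is $R$-linear in $z$: if $w_j$ and $w_j'$ are choices for $z$ and $z'$,
then $rw_j+w_j'$ is a choice for $rz+z'$. Finally, if $z=\partial e$ is a
coboundary, we may choose $w_j=c_je$, which gives $w=xe$ and $\overline w=0$.
Thus $\sigma[z]=[\overline w]$ is a well-defined homomorphism.
\end{proof}

\section{The proof of the splitting theorem}

Fix generators $y_1,\ldots,y_s$ of $\fa$. For an $R$-module $N$, let $C(N)$ be
the \v{C}ech complex
$$0\longrightarrow N\longrightarrow\bigoplus_p N_{y_p}\longrightarrow
\bigoplus_{p<q}N_{y_py_q}\longrightarrow\cdots,$$
with $N$ in degree $0$. Recall that the functor $C(\bullet)$ is exact and that
$H^i(C(N))\cong H^i_\fa(N)$ for all $i$ (see \cite[Section 5.1]{BS}).

\medskip
\noindent{\it Proof of Theorem \ref{main}.}
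Put $\fb=\fa^{n_0}$, $C=C(M)$ and $U=0:_Mx$, and fix $i$ with $0\leq i<t$. The
complex $C/xC=C(M/xM)$ fits into the exact sequence
$$0\longrightarrow C(M/U)\overset{x}{\longrightarrow}C\longrightarrow
C/xC\longrightarrow 0.$$
Every associated prime of $U$ lies in $\Ass M$ and contains $x$, hence contains
$\fa$. So $U$ is $\fa$-torsion, and $C(M/U)$ is obtained from $C$ by dividing
$C^0=M$ by the submodule $U$ of cocycles. Therefore
$H^j_\fa(M)\to H^j_\fa(M/U)$ is surjective for $j=0$ and bijective for $j>0$.
As $xH^i_\fa(M)=0$, the long exact sequence yields an exact sequence
\begin{equation}\label{seq}
0\longrightarrow H^i_\fa(M)\longrightarrow H^i_\fa(M/xM)
\overset{\delta}{\longrightarrow}H^{i+1}_\fa(M),
\end{equation}
where, by the definition of the connecting map, $\delta[\overline w]=[z]$
whenever $\partial w=xz$.

Let $K=0:_{H^{i+1}_\fa(M)}\fb$. Lemma \ref{sigma}, with $\fc=\fb$, gives a
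homomorphism $\sigma:K\to H^i_\fa(M/xM)$ with $\delta\sigma[z]=[z]$ for all
$[z]\in K$. Hence
\begin{equation}\label{split}
\delta^{-1}(K)=\ker\delta\oplus\sigma(K)\cong H^i_\fa(M)\oplus K.
\end{equation}
If $i<t-1$, then $K=H^{i+1}_\fa(M)$ and $\delta^{-1}(K)=H^i_\fa(M/xM)$, so
\eqref{split} is the first isomorphism of the theorem. Let $i=t-1$. By
\eqref{split}, $\fb$ kills $\delta^{-1}(K)$. Conversely, $\delta$ maps every
element killed by $\fb$ into $K$. Thus
$\delta^{-1}(K)=0:_{H^{t-1}_\fa(M/xM)}\fb$, and \eqref{split} is the second
isomorphism. \hfill$\Box$

\section{Some consequences}

The proof involves only two consecutive degrees, and it makes no use of finite
generation. It therefore gives the following statement.

\begin{corollary}\label{onedegree}
Let $\fa,\fb,\fc$ be ideals of a Noetherian ring $R$, let $M$ be any
$R$-module, and let $i\geq0$. Suppose that $\fb H^i_\fa(M)=0$ and
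$\fc H^{i+1}_\fa(M)=0$. If $x\in\fb\fc$ and $0:_Mx$ is $\fa$-torsion, then
$$H^i_\fa(M/xM)\cong H^i_\fa(M)\oplus H^{i+1}_\fa(M).$$
\end{corollary}

\begin{proof}
To obtain \eqref{seq} we used only that $0:_Mx$ is $\fa$-torsion and that
$xH^i_\fa(M)=0$. The map $\sigma$ of Lemma \ref{sigma} is now defined on all of
$H^{i+1}_\fa(M)$, and it is a right inverse of $\delta$.
\end{proof}

The main applications in \cite{CQ} pass through the next result, which is
Corollary 4.2 there. We recall the deduction for completeness. A sequence
$x_1,\ldots,x_j$ is $\fa$-filter regular on $M$ if each $x_l$ is $\fa$-filter
regular on $M/(x_1,\ldots,x_{l-1})M$.

\begin{corollary}\label{socle}
Let $R,\fa,M,t,n_0$ be as in Theorem \ref{main}. Let $j\leq t$ and
$1\leq k\leq n_0$, and let $x_1,\ldots,x_j\in\fa^{2n_0}$ be an $\fa$-filter
regular sequence on $M$. Then
$$0:_{M/(x_1,\ldots,x_j)M}\fa^k\cong
\bigoplus_{i=0}^j\big(0:_{H^i_\fa(M)}\fa^k\big)^{\binom{j}{i}}.$$
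\end{corollary}

\begin{proof}
For $j=0$ the formula holds for every module. Let $j>0$. Theorem \ref{main}
shows that $\fa^{n_0}H^i_\fa(M/x_1M)=0$ for $i<t-1$, and that
$$0:_{H^i_\fa(M/x_1M)}\fa^k\cong\big(0:_{H^i_\fa(M)}\fa^k\big)\oplus
\big(0:_{H^{i+1}_\fa(M)}\fa^k\big)\qquad(i\leq t-1).$$
By induction on $j$, the formula holds for $M/x_1M$ and $x_2,\ldots,x_j$.
Substituting these isomorphisms into it and applying Pascal's rule gives the
claim.
\end{proof}

Take $k=1$ and $j=t$; a sequence as above exists by prime avoidance. Then
$0:_{H^t_\fa(M)}\fa$ is a direct summand of a finitely generated module, so
$\Ass H^t_\fa(M)=\Ass\big(0:_{H^t_\fa(M)}\fa\big)$ is finite. This is the form
in which \cite{CQ} recovers the theorem of M. Brodmann and A.L. Faghani
\cite{BF}. If $M$ is generalized Cohen-Macaulay of dimension $d$ over $(R,\fm)$,
then every system of parameters is $\fm$-filter regular \cite{CST}, and we may
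take $\fa=\fm$ and $t=d$. The socle of $M/\fq M$ then has the same dimension for
all parameter ideals $\fq\subseteq\fm^{2n_0}$, which gives the theorem of
N.T. Cuong and H.L. Truong \cite{CT}.

We finish by showing that, for every $n_0$, Theorem \ref{main} becomes false if
$2n_0$ is replaced by $2n_0-1$.

\begin{example}
Let $R$ be the ring of formal power series in $u,v$ over a field, with maximal
ideal $\fm$. For $n\geq1$ put $I=(u,v^n)\supseteq\fm^n$ and
$$M=(Re_1\oplus Re_2)/Ig,\qquad\text{where } g=v^ne_1-ue_2.$$
The map $e_1\mapsto u$, $e_2\mapsto v^n$ gives an exact sequence
$$0\longrightarrow Rg/Ig\longrightarrow M\longrightarrow I\longrightarrow0.$$
Hence $H^0_\fm(M)=Rg/Ig\cong R/I$ and $H^1_\fm(M)\cong H^1_\fm(I)\cong R/I$, so
$M$ satisfies the hypothesis of Theorem \ref{main} with $\fa=\fm$, $t=2$ and
$n_0=n$. The element $x=v^{2n-1}$ is $\fm$-filter regular, since
$\Ass M=\{0,\fm\}$. It kills $H^0_\fm(M)$, so $H^0_\fm(M)$ embeds in $M/xM$ as
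in \eqref{seq}.

Let $w$ be the image of $v^{n-1}e_2$ in $M/xM$. In this module we have
$$v^nw=xe_2=0,\qquad uw=xe_1-v^{n-1}g=-v^{n-1}g\neq0,\qquad u^2w=0.$$
Thus $w$ is an element of $H^0_\fm(M/xM)$ that is not killed by $u$. Since $u$
kills $H^0_\fm(M)\oplus H^1_\fm(M)$, these two modules are not isomorphic.
\end{example}

\end{document}
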